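\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\CG}{\mathcal{C}_k(G)}
\newcommand{\CH}{\mathcal{C}_\ell(H)}
\newcommand{\KG}{\mathcal{K}_k(G)}
\newcommand{\KH}{\mathcal{K}_\ell(H)}

\title{A short proof that a graph is determined\\ by its recolouring graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The recolouring graph $\CG$ records which proper $k$-colourings of a graph~$G$ differ at a single vertex.
Berthe \textit{et al.}, and independently Asgarli \textit{et al.}, proved that it determines~$G$ whenever $k>\chi(G)$, even if~$k$ is not given.
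We prove this in three short paragraphs, by showing that an isomorphism between recolouring graphs yields an embedding of one underlying graph in the other.

The same embedding leads to short proofs of two further known results: the stronger theorem of Asgarli \textit{et al.}\ in which only one of the two graphs is assumed to have a spare colour, and the theorem of Berthe \textit{et al.}\ on Kempe recolouring with $k>\chi(G)+1$.
\end{abstract}

\section{Introduction and main results}

\subsection{Single-vertex recolouring}

All graphs are finite and simple, and the graphs we colour have at least one vertex.
A \emph{$k$-colouring} of~$G$ is a map $V(G)\to[k]=\{1,\ldots,k\}$ that is \emph{proper}, meaning that the ends of every edge get different colours.
We write $\chi(G)$ for the least~$k$ for which such a map exists.
The \emph{$k$-recolouring graph} $\CG$ has the $k$-colourings of~$G$ as its vertices, two of them being adjacent when they disagree at precisely one vertex of~$G$.

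Asgarli, Krehbiel, Levinson and Russell~\cite{AKLR} conjectured that a graph is determined by its recolouring graphs.
Hogan, Scott, Tamitegama and Tan~\cite{HSTT} confirmed this, using a single value $k>5|V(G)|^2$.
The optimal range of~$k$ was found by Berthe, Brosse, Hearn, van den Heuvel, Hoppenot and Pierron~\cite{BBHHHP}, and independently by Asgarli, Krehbiel and Levinson~\cite{AKL}.

\begin{theorem}[{Berthe \textit{et al.}\ \cite[Theorem~1.2]{BBHHHP}; Asgarli \textit{et al.}\ \cite{AKL}}]
\label{thm:main}\mbox{}\\*
For $k>\chi(G)$, the unlabelled graph $\CG$ determines~$G$, without~$k$ being given.
That is, if $\CG\cong\CH$ with $k>\chi(G)$ and $\ell>\chi(H)$, then $G\cong H$.
\end{theorem}

\noindent
As noted in~\cite{BBHHHP}, the inequalities must be strict, since all connected bipartite graphs with an edge have the same $2$-recolouring graph.

The earlier proofs rebuild~$G$ from the unlabelled recolouring graph.
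The simplest one we know, that of~\cite{BBHHHP}, decomposes the neighbourhood of every colouring into cliques, and defines a candidate graph on these cliques by testing all pairs of their members.
It then compares each candidate with~$G$, and finally maximises over all colourings.

We need none of these constructions, because we never have to recognise a useful colouring in the unlabelled graph.
We choose one colouring, and one of its neighbours for each vertex of~$G$, and look at where an isomorphism sends them.
This gives the following statement, from which Theorem~\ref{thm:main} follows by symmetry.

\begin{proposition}
\label{prop:embed}\mbox{}\\*
If $\CG\cong\CH$ and $k>\chi(G)$, then~$G$ is isomorphic to a subgraph of~$H$.
\end{proposition}

\noindent
We keep one ingredient of the earlier proofs: an edge of~$G$ shows up as a missing $4$-cycle in~$\CG$.
This idea is due to Hogan \textit{et al.}~\cite{HSTT}, and its combination with an unused colour appears in~\cite[Lemmas~2.1 and~2.3]{BBHHHP}.
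Our contribution is to replace the reconstruction built around it by a direct embedding.

Proposition~\ref{prop:embed} makes no assumption on~$\ell$, so it is also a natural starting point for the following strengthening of Theorem~\ref{thm:main}.

\begin{theorem}[{Asgarli \textit{et al.}\ \cite[Theorem~1.1]{AKL}}]
\label{thm:strong}\mbox{}\\*
If $\CG\cong\CH$ and $k>\chi(G)$, then $G\cong H$ and $k=\ell$.
\end{theorem}

\noindent
The original proof takes up most of~\cite{AKL}.
It develops three algorithms, which identify certain ``link vertices'' and organise them into a ``link graph''.
We borrow the idea behind link graphs, which is to move whole colour classes through an unused colour.
With the embedding available, it is enough to follow one cycle of six such moves and then count colourings.

\subsection{Kempe recolouring}

Given a colouring of~$G$, choose two colours and a component of the subgraph induced by the vertices having one of these colours.
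Exchanging the two colours on that component is a \emph{Kempe swap}; every single-vertex recolouring is an example.
Joining two $k$-colourings whenever they are one Kempe swap apart defines the graph~$\KG$.
Our argument carries over to this setting once we know what the triangles of~$\KG$ look like.

\begin{theorem}[{Berthe \textit{et al.}\ \cite[Theorem~1.5]{BBHHHP}}]
\label{thm:kempe}\mbox{}\\*
If $\KG\cong\KH$ with $k>\chi(G)+1$ and $\ell>\chi(H)+1$, then $G\cong H$.
\end{theorem}

\paragraph*{Organisation of the paper}\mbox{}\\*
Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}.
The other sections are supplements: Section~\ref{sec:ext} gives a recovery algorithm and proves Theorem~\ref{thm:strong}, and Section~\ref{sec:kempe} proves Theorem~\ref{thm:kempe}.
None of the proofs relies on an outside result.

\section{Single-vertex recolouring --- the short proof}
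\label{sec:main}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Let $\varphi:\CG\to\CH$ be an isomorphism.
Fix a $k$-colouring~$c$ of~$G$ that avoids colour~$k$, and for $v\in V(G)$ let~$c_v$ be obtained from~$c$ by giving~$v$ colour~$k$.
Since~$c_v$ is adjacent to~$c$, the colourings $\varphi(c_v)$ and $\varphi(c)$ differ at a single vertex $f(v)$ of~$H$.
We show that~$f$ is injective and maps edges to edges.

Let $u\ne v$.
Then~$c_u$ and~$c_v$ differ exactly at~$u$ and~$v$, so they are distinct and non-adjacent.
The same holds for their images, hence $f(u)\ne f(v)$.

Suppose $f(u)f(v)\notin E(H)$.
Then the changes to $\varphi(c)$ at $f(u)$ and at $f(v)$ can be made together, which gives a common neighbour of $\varphi(c_u)$ and $\varphi(c_v)$ other than $\varphi(c)$.
So~$c_u$ and~$c_v$ have a common neighbour other than~$c$.
But to go from~$c_u$ to~$c_v$ in two steps, we must change~$u$ and~$v$ once each.
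Changing~$u$ first leads through~$c$, and changing~$v$ first leads through a map in which~$u$ and~$v$ both have colour~$k$.
This map must therefore be proper, so $uv\notin E(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:embed}, each of~$G$ and~$H$ is isomorphic to a subgraph of the other.
So they have equally many vertices and equally many edges, and either embedding is an isomorphism.
\end{proof}

\section{Single-vertex recolouring --- extensions}
\label{sec:ext}

In this section we add and subtract colourings as integer-valued functions.
The reasoning about two-step walks in Section~\ref{sec:main} applies to any two neighbours of a colouring, and gives the following.

\begin{observation}
\label{obs:square}\mbox{}\\*
Let~$c$ be a colouring of any graph, and let~$c'$ and~$c''$ be distinct neighbours of~$c$, obtained by giving~$u$ colour~$i$ and by giving~$v$ colour~$j$, respectively.
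Then~$c'$ and~$c''$ are adjacent if and only if $u=v$.
If $u\ne v$, their only possible common neighbour besides~$c$ is $c'+c''-c$, and this map fails to be proper exactly when~$uv$ is an edge and $i=j$.
\end{observation}

\subsection{A recovery algorithm}

Berthe \textit{et al.}\ point out that for $k>\chi(G)$ their proof finds~$G$ in time polynomial in the size of~$\CG$.
This too can be done without decomposing neighbourhoods into cliques.

For a vertex~$c$ of~$\CG$, let~$\Gamma_c$ be the graph on the neighbours of~$c$ in which two are joined if they are non-adjacent in~$\CG$ and have no common neighbour besides~$c$.
By Observation~\ref{obs:square}, each component of~$\Gamma_c$ is a copy of a connected induced subgraph of~$G$, and two components involve a common vertex of~$G$ exactly when~$\CG$ has an edge between them.
Go through the components from largest to smallest, keeping each one that has no such edge to a component already kept.

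The result is always isomorphic to a subgraph of~$G$.
If~$c$ avoids a colour, then every component of~$G$ has a copy in~$\Gamma_c$, which is considered before any copy of a smaller part of it.
In that case the result is isomorphic to~$G$.
So it suffices to return a result with the largest total number of vertices and edges.

\subsection{The case of arbitrary \texorpdfstring{$\ell$}{l}}

We now prove Theorem~\ref{thm:strong}.
Let $k>\chi(G)$, and fix an isomorphism $\varphi:\CG\to\CH$.
The plan is to show that recolouring only the embedded copy of~$G$ already produces $|V(\CG)|$ colourings of~$H$, which leaves no room for any others.

For $U\subseteq V(G)$, call a colouring \emph{$U$-reachable} from~$c$ if it can be reached from~$c$ by a walk in~$\CG$ that recolours only vertices of~$U$.
The first lemma is a form of the familiar square property of Cartesian products.

\begin{lemma}
\label{lem:add}\mbox{}\\*
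Let $U,U'\subseteq V(G)$ be disjoint sets with no edges between them.
If~$e$ is $U$-reachable and~$e'$ is $U'$-reachable from a $k$-colouring~$c$, then $e+e'-c$ is a $k$-colouring and
\[
\varphi(e+e'-c)=\varphi(e)+\varphi(e')-\varphi(c).
\]
\end{lemma}

\begin{proof}
Let $c=e_0,\ldots,e_m=e$ and $c=e'_0,\ldots,e'_n=e'$ be the two walks.
Each map $g_{r,t}=e_r+e'_t-c$ is a $k$-colouring, since every vertex, and the two ends of every edge, are coloured as in~$e_r$ or as in~$e'_t$.
The colourings $g_{r,t},g_{r+1,t},g_{r+1,t+1},g_{r,t+1}$ induce a $4$-cycle, hence so do their images.
By Observation~\ref{obs:square},
\[
\varphi(g_{r+1,t+1})-\varphi(g_{r+1,t})-\varphi(g_{r,t+1})+\varphi(g_{r,t})=0.
\]
Now sum over $0\le r<m$ and $0\le t<n$.
\end{proof}

\noindent
Next we sharpen Proposition~\ref{prop:embed} on a single component.

\begin{lemma}
\label{lem:spare}\mbox{}\\*
Let~$K$ be a component of~$G$, and let~$c$ be a $k$-colouring of~$G$ that does not use the colour $i\in[k]$ on~$K$.
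Then there are an isomorphism~$f$ from~$K$ onto an induced subgraph of~$H$, and a colour $s\in[\ell]$ that $\varphi(c)$ does not use on this subgraph, with the following property.
For every independent set~$A$ of~$K$, giving~$A$ colour~$i$ in~$c$ corresponds under~$\varphi$ to giving $f(A)$ colour~$s$ in~$\varphi(c)$.

For fixed~$K$ and~$c$, different choices of~$i$ give the same~$f$ and different~$s$.
\end{lemma}

\begin{proof}
For $v\in V(K)$, giving~$v$ colour~$i$ corresponds to giving some vertex $f(v)$ a new colour $s(v)$.
As in Section~\ref{sec:main}, $f$ is injective.
Applying Observation~\ref{obs:square} in both graphs, we find that for distinct $u,v\in V(K)$,
\[
uv\in E(G)\quad\Longleftrightarrow\quad f(u)f(v)\in E(H)\ \text{ and }\ s(u)=s(v).
\]
Since~$K$ is connected, $s$ is constant, and so~$f$ is an isomorphism onto an induced subgraph.
The statement about~$A$ follows from Lemma~\ref{lem:add} by adding one vertex at a time.
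Finally, giving~$v$ two different unused colours produces two adjacent colourings.
Their images are adjacent, so they arise from $\varphi(c)$ by giving different colours to the same vertex.
\end{proof}

\noindent
From now on, fix a colouring~$c$ that uses the colours $1,\ldots,\chi(K)$ on each component~$K$ of~$G$.
Let $d=\varphi(c)$, let~$f$ be the embedding obtained from~$c$ in Section~\ref{sec:main}, and put $X_K=f(V(K))$.
On each component, $f$ agrees with the map in Lemma~\ref{lem:spare}.
So the sets~$X_K$ are pairwise disjoint, and $H[X_K]\cong K$.

\begin{lemma}
\label{lem:palette}\mbox{}\\*
For each component~$K$ of~$G$ there is a set $P_K\subseteq[\ell]$ of~$k$ colours with the following property.
For all $x\in X_K$ and $p\in P_K$, there is a colouring~$e$, $V(K)$-reachable from~$c$, such that $\varphi(e)$ gives~$x$ colour~$p$ and agrees with~$d$ outside~$X_K$.
\end{lemma}

\begin{proof}
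By a \emph{class} we mean one of the $\chi(K)$ colour classes of~$c$ on~$K$.
Any two classes are joined by an edge, as otherwise they could be merged.
Giving a class~$A$ colour~$k$ changes~$d$ exactly on $f(A)$, and leaves the old colour of~$A$ unused on~$K$.
Lemma~\ref{lem:spare}, applied to the change back, shows that~$d$ is constant on $f(A)$.
Hence~$d$ uses exactly $\chi(K)$ colours on~$X_K$, one for each class.
Let~$P_K$ consist of these colours, together with the $k-\chi(K)$ further colours~$s$ that Lemma~\ref{lem:spare} provides for~$K$ and~$c$.

If~$p$ is one of the further colours, we obtain~$e$ by recolouring $f^{-1}(x)$.
If $p=d(x)$, we take $e=c$.
Otherwise there are distinct classes~$A$ and~$B$, with colours~$a$ and~$b$ say, such that~$d$ has value~$p$ on $f(A)$, and $x\in f(B)$.
Change the colours of $(A,B)$ as follows:
\[
(a,b)\to(k,b)\to(k,a)\to(b,a)\to(b,k)\to(a,k)\to(a,b).
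\]
Call these colourings $c^0=c,c^1,\ldots,c^5$, with indices modulo~$6$.
All are $V(K)$-reachable from~$c$, since each move can be made one vertex at a time.
Let~$Y_t$ be the set of vertices where $\varphi(c^t)$ and $\varphi(c^{t+1})$ differ, so that $Y_0=f(A)$ and $Y_5=f(B)$.

In~$c^t$, one of $a,b,k$ is unused on~$K$, and giving this colour to~$A$ or to~$B$ produces the two colourings $c^{t\pm1}$.
Let~$s_t$ be the corresponding colour from Lemma~\ref{lem:spare}.
By that lemma, the step from $\varphi(c^t)$ to $\varphi(c^{t+1})$ changes the colour of~$Y_t$ from~$s_{t+1}$ to~$s_t$.
Moreover, $Y_{t-1}$ and~$Y_t$ are the images of~$A$ and~$B$, in some order, under an embedding of~$K$, so they are disjoint and joined by an edge.
In $\varphi(c^t)$ they have colours~$s_{t-1}$ and~$s_{t+1}$, neither of which is~$s_t$.
Hence $s_{t-1},s_t,s_{t+1}$ are distinct for every~$t$.

Every $y\in Y_5$ has colour~$s_5$ in $\varphi(c^0)$ and colour $s_0\ne s_5$ in $\varphi(c^5)$.
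So there is a first $t\in\{0,\ldots,4\}$ with $y\in Y_t$, and it satisfies $s_{t+1}=s_5$.
As~$s_5$ differs from $s_1$, $s_3$ and~$s_4$, we have $t\in\{1,4\}$; and as $Y_4\cap Y_5=\varnothing$, we have $t=1$.
Since $|Y_1|=|B|=|Y_5|$, this shows that $Y_1=f(B)$.
Thus $\varphi(c^2)$ agrees with~$d$ outside $f(A)\cup f(B)$.
It gives~$x$ the colour~$s_1$, which is the colour of $Y_0=f(A)$ in~$d$, namely~$p$.
So we can take $e=c^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $X=f(V(G))$.
Consider the maps $V(H)\to[\ell]$ that agree with~$d$ outside~$X$ and colour each $H[X_K]$ properly with colours from~$P_K$.
Their number equals the number of $k$-colourings of~$G$.

To see that all these maps are proper, we only need to check the edges~$xy$ of~$H$ with $x\in X_K$ and $y\notin X_K$ for some~$K$.
If $y\notin X$, then $d(y)\notin P_K$ by Lemma~\ref{lem:palette}.
If $y\in X_{K'}$, then $P_K\cap P_{K'}=\varnothing$.
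Indeed, suppose~$p$ lies in both sets, and take~$e$ and~$e'$ from Lemma~\ref{lem:palette} for $(x,p)$ and $(y,p)$.
Then $\varphi(e)+\varphi(e')-d$ is proper by Lemma~\ref{lem:add}, yet it gives both~$x$ and~$y$ colour~$p$.

Since~$\varphi$ is a bijection, the maps above are therefore \emph{all} the $\ell$-colourings of~$H$.
But by permuting the colours of~$d$, we can give any vertex of~$H$ any of the $\ell\ge k\ge2$ colours.
Hence $X=V(H)$, and $P_K=[\ell]$ for every~$K$.
It follows that $k=\ell$ and that no edge joins two different sets~$X_K$, so~$f$ is an isomorphism.
\end{proof}

\section{Kempe recolouring --- proofs}
\label{sec:kempe}

The following fact is contained in~\cite[Lemmas~3.1 and~3.2]{BBHHHP}.
We give a direct proof.

\begin{lemma}
\label{lem:triangle}\mbox{}\\*
An edge of~$\KG$ lies in a triangle if and only if it recolours a single vertex, and at least three colours are absent from the neighbours of that vertex.
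\end{lemma}

\begin{proof}
Three colours absent from the neighbours of a vertex clearly give a triangle.
Conversely, consider the three swaps around a triangle.
They use three different pairs of colours, because two different swaps from one colouring with the same pair lead to colourings that differ on a disconnected set.
Going around the triangle, a vertex cannot change exactly once.
Nor can it change exactly twice, since both changes would use the same pair.
So all three swaps act on the same connected set.
In each of the three colourings, the colours on this set belong to two different pairs.
Hence the set is monochromatic, and so it is a single vertex, which takes three different colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kempe}]
Let $\varphi:\KG\to\KH$ be an isomorphism.
Choose a $k$-colouring~$c$ of~$G$ that avoids both $k-1$ and~$k$, and define~$c_v$ as in Section~\ref{sec:main}.
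By Lemma~\ref{lem:triangle}, each edge~$cc_v$ lies in a triangle, so its image recolours a single vertex $f(v)$ of~$H$.

Let $u\ne v$.
If $f(u)=f(v)$, then $c,c_u,c_v$ form a triangle, which contradicts Lemma~\ref{lem:triangle} because~$c_u$ and~$c_v$ differ at two vertices.
So~$f$ is injective.

If $f(u)f(v)\notin E(H)$, then recolouring one of these two vertices does not affect the colours on the neighbours of the other.
Making both changes thus completes the path $\varphi(c_u),\varphi(c),\varphi(c_v)$ to a $4$-cycle in which every edge lies in a triangle.
By Lemma~\ref{lem:triangle}, the preimage of this cycle lies in~$\CG$, and as in Section~\ref{sec:main} we get $uv\notin E(G)$.

Hence~$G$ is isomorphic to a subgraph of~$H$.
By symmetry the reverse also holds, so $G\cong H$.
\end{proof}

\end{document}
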